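\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cH}{{\cal H}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{\bf Counting Irreducible Curves in Non-Primitive Classes of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the genera $g\geq 1$ for which the G\"ottsche-Yau-Zaslow formula
asymptotically counts the irreducible curves in the class $nH$ of a very
general K3 surface. There is a sharp threshold at $g=\frac16 n\log n$. Above
it the formula is correct up to a factor $1+o(1)$, below it the ratio of the
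true count to the formula tends to zero, and in the critical window this ratio
has an explicit limit. The main tool is a product formula for the contributions
of reducible curves to the family GW-invariants.
\end{abstract}

\bigskip

Let $X$ be a very general projective K3 surface, with
${\rm Pic}(X)={\mathbb Z}H$ and $H^2=h$. Curves in $|nH|$ have arithmetic genus
$d_n=\frac12hn^2+1$. Write $I_g(n)$ for the number of reduced and irreducible
curves in $|nH|$ that have geometric genus $g$ and pass through $g$ general
points. The formula of G\"ottsche \cite{G}, which extends that of Yau and Zaslow
\cite{YZ}, proposes the value $N_g(d_n)$ for this number, where
\begin{equation}\label{gyz}
\sum_{d\geq0}N_g(d)\,t^d=\Big(\sum_{m\geq1}m\,\sigma(m)\,t^m\Big)^g\,
\prod_{l\geq1}(1-t^l)^{-24},\qquad \sigma(m)=\sum_{k|m}k .
\end{equation}
This is correct for $n=1$ \cite{B,BL,C}. For $n>1$ it is correct when the number
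of nodes $d_n-g$ is at most a suitable constant times $n$ \cite{T,KST}.

For the other genera, the known results mostly concern the family (or reduced)
GW-invariant $GW_g(n)$ of the class $nH$ with $g$ point insertions. Lee and Leung
computed it for $n=2$ and $g\leq1$ \cite{LL1,LL2}, and the case $g=0$ was settled
in \cite{KMPS}. Recently Oberdieck and Pandharipande \cite{OP} proved the multiple
cover formula for point insertions, unconditionally. Together with \cite{BL} it
gives, for all $g$ and $n$,
\begin{equation}\label{mcf}
GW_g(n)=\sum_{k|n}k^{4g-3}\,N_g(d_{n/k}).
\end{equation}

These invariants count stable maps, many of which have reducible image. For
$h=2$, for instance, $GW_1(2)=49500$ counts $90$ double covers, $19440$ maps with
a rational component, and $I_1(2)=29970$ irreducible curves, while
$N_1(d_2)=49440$. Corrections of this kind were worked out for rational curves of
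index two in \cite{Ga,W}; see \cite{D} for a survey. In higher index they involve
trees of multiply covered rational curves whose singularities are not known. Our
main result determines when they matter. Let $Y=N_0(d_1)$ be the number of
rational curves in $|H|$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[{\rm(a)}] As $n\to\infty$, uniformly in $1\leq g\leq d_n$,
\[
\frac{I_g(n)}{N_g(d_n)}=\exp\big(-Yh\,n\,e^{-6g/n}\big)+o(1).
\]
\item[{\rm(b)}] There are constants $c,C>0$, depending only on $h$, such that for
all $n$ and $1\leq g\leq d_n$,
\[
I_g(n)\leq C\exp\big(-c\,n\,e^{-6g/n}\big)\,N_g(d_n).
\]
\end{enumerate}
\end{theorem}

Thus $I_g(n)\sim N_g(d_n)$ if and only if $6g/n-\log n\to+\infty$. The threshold
does not depend on $h$, and it leaves out only $O(n\log n)$ of the $d_n$ genera.
For elliptic curves, and for all $g=O(n)$, the formula (\ref{gyz}) is too large
by a factor exponential in $n$.

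To see where the threshold comes from, attach one of the $Y$ rational curves in
$|H|$ to a curve in $|(n-1)H|$. There are about $Yhn$ ways to do so, and
$N_g(d_{n-1})/N_g(d_n)$ is about $e^{-6g/n}$. We show that if
$6g/n-\log n\to\gamma$, then the number of such rational components has a Poisson
limit with mean $Yhe^{-\gamma}$, and all other corrections are negligible. The
same mechanism governs the connectivity of random graphs. We do not obtain an
exact formula for $I_g(n)$, and we say nothing new about $g=0$.

The difficulty is to bound the other corrections without knowing their
singularities. In section 1 we show that every contribution to $GW_g(n)$ is
non-negative. For this we add a rational curve that makes the class primitive
and then deform the surface, an idea taken from \cite{BHT,CGL}. In section 2 we
prove that each contribution is a product of local weights, and we bound these
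weights by invariants of lower degree. Section 3 contains saddle point estimates
for $N_g(d)$, and section 4 the proof of Theorem~\ref{main}.

\section{Reducible Curves and Family GW-Invariants}

This section describes the stable maps counted by $GW_g(n)$. Let $X_s$ be the
Kuranishi family of $X=X_0$, let $\omega_s$ be a holomorphic family of symplectic
forms, and put $\varpi_\beta(s)=\int_\beta\omega_s$. The reduced virtual class of
a curve class $\beta$ is the ordinary virtual class of the space of stable maps
to the fibers of any one-parameter family transverse to the Hodge locus
$\{\varpi_\beta=0\}$. It is invariant under deformations inside this locus
\cite{BL,L,KT}.

In sections 1 and 2 we fix an integer $M$ and consider only classes $kH$ with
$k\leq M$.

\begin{lemma}\label{R}
Every dense Zariski open subset of the moduli space of K3 surfaces of degree $h$
contains a surface with a smooth rational curve $R$ such that $H,R$ is a basis of
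the Picard group, and every irreducible curve of degree at most $Mh$ has class in
${\mathbb Z}H$.
\end{lemma}

\pf For $r>Mh$ take a K3 surface whose Picard lattice has a basis $H,R$ with
$H^2=h$, $H\cdot R=r$ and $R^2=-2$. If $v=aH+bR$ with $b\neq0$ and $v^2\geq-2$,
then
\[
(H\cdot v)^2=b^2(r^2+2h)+hv^2\geq r^2 .
\]
So we may assume that $H$ is ample, curves with $b\ne0$ have degree at least $r$,
and the effective class $R$ is irreducible. These surfaces are dense in a divisor
of the moduli space, and different $r$ give different divisors. \eop

On a dense Zariski open set the numbers $I_g(n)$, $n\leq M$, are constant, and
$|H|$ contains exactly $Y$ rational curves, all nodal \cite{C}. Until the end of
section 2 we may therefore replace $X$ by a surface as in Lemma~\ref{R}.

Fix general points $z_0,\dots,z_g$. For $J\subset\{0,\dots,g\}$ let $\cM(n,J)$ be
the space of stable maps of genus $|J|$ and class $nH$ with marked points $p_i$,
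$i\in J$, sent to $z_i$. The reduced class gives each open and closed subset
$\cP$ a {\em weight} $w(\cP)$, and the total weight is $GW_{|J|}(n)$.

A {\em core} is an unramified map $a:A\to X$ from a smooth curve of genus
$\gamma\geq1$, with $\gamma$ marked points $p_i$ sent to $z_i$, such that
$H^0(K_A(-\sum p_i))=0$. Let $\Gamma_J$ be the union of $R$ and the images of all
maps in $\cM(k,J')$ with $k\leq M$ and $J'\subset J$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item[{\rm(a)}] The domain of a map in $\cM(n,J)$ has a tree as dual graph. Each
component is either a core or a rational curve without marked points. A core of
genus at least two is birational onto its image. The same holds for any class on
any projective K3 surface.
\item[{\rm(b)}] Only finitely many cores occur, and $\Gamma_J$ is a curve. A core
with no marked point in $J$ meets $\Gamma_J$ transversally, at smooth points of
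$\Gamma_J$.
\end{enumerate}
\end{lemma}

\pf On a K3 surface, every component of the space of integral curves of geometric
genus $\gamma$ has dimension $\gamma$. For $\gamma\geq1$ the normalization
$A\to X$ of a general member is unramified with normal bundle $K_A$, and the
tangent space of the family is $H^0(K_A)$ \cite[\S4]{DS}.

So a component of the image of geometric genus $\gamma$ contains at most $\gamma$
of the $z_i$. These genera add up to at most $|J|$, so equality holds throughout.
Hence each $z_i$ lies on just one component of the image. Each component of
positive genus is covered by just one component of the domain, which has the same
genus. The covering is birational or, in genus one, unramified. All other
components are rational and the graph is a tree. A contracted subtree containing
$p_i$ would by stability be joined twice to the one component through $z_i$,
which is impossible.

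Since the $z_i$ are general, the evaluation maps of the pointed families are
\'etale over them. This gives the vanishing of $H^0(K_A(-\sum p_i))$ and the
finiteness. As $K_A$ has no base points, the universal curve maps submersively to
$X$ along a general member. The curve $\Gamma_J$ depends only on the $z_i$ with
$i\in J$, so the last claim follows from Sard's theorem. \eop

A {\em tail of type $(k,J)$} is a stable map of genus $|J|$ and class $kH$,
$k\geq1$, with marked points $p_i\mapsto z_i$ for $i\in J$ and one further marked
point, by which it is attached. Take a core $a:A\to X$, distinct points
$q_1,\dots,q_r\in A$, and types $(k_i,J_i)$, where the $J_i$ are disjoint from
each other and from the markings of $A$. Attaching all tails of type $(k_i,J_i)$
at $q_i$, for each $i$, gives a set
\begin{equation}\label{piece}
\cP\big(a;(q_i,k_i,J_i)_{i\leq r}\big)
\end{equation}
of stable maps. By Lemma~\ref{structure} it is open and closed in the moduli
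space. An isolated reduced point without automorphisms has weight one. This
applies to a core with tails of type $(1,\emptyset)$: the map is unramified, its
normal bundle is the dualizing sheaf, and no nonzero section vanishes at all the
$p_i$.

\begin{lemma}\label{positive}
Let $\cP\subset\cM(n,J)$ be open and closed, and suppose that all its members
contain the same core $A$. Let $\cP^+$ be obtained by attaching $R$ at a fixed
point $q_0$ of $A$. Take $s$ small and very general in the Hodge locus of $nH+R$,
and move the $z_i$ slightly to general points of $X_s$. Then $w(\cP)$ is the
number of stable maps to $X_s$ near $\cP^+$ through these points, and all of them
are cores. In particular $w(\cP)\geq0$.
\end{lemma}

\pf We first show that $w(\cP)=w(\cP^+)$. Choose a two-dimensional slice of the
Kuranishi space with coordinates $\varpi_H,\varpi_R$, and extend the $z_i$ to
sections. Near $\cP^+$, the stable maps to the fibers through these sections have
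a virtual class of dimension one. Let $\nu$ be the smoothing parameter of the
node at $q_0$.

The curve $\{\varpi_R=0\}$ is transverse to the Hodge loci of both $nH$ and
$nH+R$. So the divisor $\varpi_R=0$ cuts out $w(\cP^+)$. By the splitting axiom,
the divisor $\nu=0$ cuts out the virtual count of maps of class $nH$ joined to a
deformation of $R$. This is $w(\cP)$, because $R$ deforms exactly along the
reduced curve $\{\varpi_R=0\}$ and meets $A$ transversally.

These two divisors coincide. Take Darboux coordinates $(x,y)$ at $a(q_0)$. Since
$\omega_s$ vanishes on holomorphic curves, Stokes' theorem gives
$\varpi_R=\pm\oint x\,dy$, taken around the neck $\xi\xi'=\nu$. Expand $x$ and
$y$ in powers of $\xi$ and $\xi'$. The integral is then $\nu$ times a function
whose value at $f\in\cP^+$ is
$\pm2\pi i\,\omega(\partial_\xi f,\partial_{\xi'}f)\neq0$.

The class $nH+R$ is primitive and ample, so it generates ${\rm Pic}(X_s)$ and all
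its curves are integral. By Lemma~\ref{structure}\,a the stable maps to $X_s$
through the points are cores, each of weight one. Deformation invariance finishes
the proof. \eop

\section{The Product Formula}

In this section we show that the weight of a tail does not depend on the core or
on the other tails. Since $N_1(d_1)>0$, there is a core $E$ of genus one and
class $H$ through $z_0$. Let $0\notin J$ and let $B$ be an irreducible component
of $\Gamma_J$. Choose a point $q\in E$ over $B$ and put
\[
w(B;k,J)=w\big(\cP(E;(q,k,J))\big)\geq0 .
\]

\begin{prop}\label{product}
Let $\cP$ be the set {\rm(\ref{piece})}, with $0\notin J_i$ for all $i$, and let
$B_i$ be the component of $\Gamma_{J_i}$ through $a(q_i)$. Then
$w(\cP)=\prod_i w(B_i;k_i,J_i)$.
\end{prop}

We will cut off the tails along circles in the core and then deform the matching
conditions. We first describe the pieces that are cut off.

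Fix $(k,J)$, a component $B$ of $\Gamma_J$, and two small discs transverse to $B$
at smooth points of $\Gamma_J$. Join these points by an arc in the smooth locus.
A neighborhood of the arc has coordinates $(x,y)\in\Omega\times\{|y|<3\}$, with
$\Omega$ a disc, in which $\Gamma_J=\{y=0\}$ and $\omega=dx\wedge dy$. We extend
them holomorphically to Darboux coordinates on the $X_s$. After rescaling, the
two discs are graphs $x=u^0(y)$ and $x=u^1(y)$ with values in a compact subset of
$\Omega$. Consider the Banach spaces
\[
\cH_+=\Big\{\sum_{l\geq0}u_ly^l:\ \sum2^l|u_l|<\infty\Big\},\qquad
\cH_-=\Big\{\sum_{l\geq1}v_ly^{-l}:\ \sum|v_l|<\infty\Big\}.
\]
An {\em open tail} is a stable map to $X_s$ from a curve of genus $|J|$ with one
boundary circle, with the following properties. Its marked points go to the
(possibly displaced) points $z_i$, $i\in J$. A collar of its boundary is the
graph $x=u(y)+v(y)$ over $\frac12<|y|<2$, with $u\in\cH_+$ and $v\in\cH_-$. It is
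{\em split} if it is the graph of $u$ over $|y|<2$ with a tail of type $(k,J)$ in
$X$ attached at $y=0$. We consider only open tails near split ones.

Glue to a neighborhood of such a curve the cap $\{1<|y|\leq\infty\}$, with fiber
coordinate $y\,(x-u(y))$. Open tails then become closed stable maps to a
holomorphic family of surfaces parametrized by $(u,s)$. The symplectic form has a
simple pole along $y=\infty$, so with the point conditions their expected
dimension is zero. Hence the space of open tails has holomorphic Kuranishi models
over the space of $(u,s,z)$, with finitely many fiber variables and equally many
equations, on which $v$ is holomorphic. (This is the usual construction by the
implicit function theorem, with parameters in a Banach space; see \cite{Si,IS}.)

The next lemma says that a tail cannot be smoothed into a transverse disc. The
leading terms used in its proof are twisted differentials, as in \cite{BCGGM}.

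\begin{lemma}\label{nosmoothing}
Let $f_\epsilon$ be a holomorphic family of open tails over a disc, with $s=0$ and
the $z_i$ fixed. If $f_0$ is split, then every $f_\epsilon$ is split.
\end{lemma}

\pf It suffices to show that $v=0$. Then the component containing the boundary is
the graph of $u$, and the rest is attached where this graph meets $\Gamma_J$.

After a base change, the components containing the boundary form a family of
smooth curves $\Sigma_\epsilon$, $\epsilon\neq0$. Its central fiber is a subtree
of the domain of $f_0$, rooted at the disc. Let $F$ be the map from the total
space to $X$, and suppose that $v$ is not identically zero. Then $F$ has
two-dimensional image, so $F^*\omega=d\epsilon\wedge\theta$ with $\theta$ a
nonzero holomorphic $1$-form on the $\Sigma_\epsilon$. It vanishes at the marked
points.

For each component $C$ of the central fiber, let $\theta_C$ be the leading
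coefficient of $\theta$ in $\epsilon$ along $C$. It is a nonzero meromorphic form
with poles only at the nodes. If $C$ and $C'$ meet at a node, the argument
principle on the nearby annulus of $\Sigma_\epsilon$ gives
\begin{equation}\label{orders}
\ord\theta_C+\ord\theta_{C'}\geq-2 .
\end{equation}
We claim that for every $C$ other than the root, $\theta_C$ has a pole of order
at least two at the node leading to the root. We argue by induction from the
leaves. By (\ref{orders}), $\theta_C$ is regular at the other nodes. It cannot be
holomorphic, since $C$ is rational or a core and $\theta_C$ vanishes at the
marked points. By the residue theorem its only pole is not simple. This proves
the claim.

Let $\Sigma'_\epsilon\subset\Sigma_\epsilon$ be the part that converges to the
root, the contracted components connected to it, and small discs in the adjacent
non-contracted components $C_1,\dots,C_m$. If $m=0$, then $y$ has degree one on
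$\Sigma_\epsilon$, so $\Sigma_\epsilon$ is a graph and $v=0$. So $m\geq1$.

Along $C_j$, near its node, write $y=\epsilon^{\rho}y_j+\cdots$ with $\rho>0$ and
$y_j\neq0$. There $x$ is not constant, and $\theta=-\partial_\epsilon y\,dx$ when
the derivative is taken with $x$ fixed. Hence $\theta_{C_j}$ is a constant
multiple of $y_j\,dx$, and $\ord y_j\leq-2$ at the node. By the argument
principle, the holomorphic function $y$ has $1+\sum_j\ord y_j<0$ zeros on
$\Sigma'_\epsilon$. This is a contradiction. \eop

\noindent{\bf Proof of Proposition~\ref{product}. }
For each $i$ choose coordinates as above, with $u_i^0$ the branch of $A$ at $q_i$
and $u_i^1$ the chosen branch of $E$ over $B_i$. Attach $R$ to $A$ at $q_0$, and
let $\alpha$ be the class of $A\cup R$. Fix a direction $e$ in the Kuranishi
space along which $\varpi_\alpha$ has nonzero derivative.

Let $v=(v_i)\in\cH_-^r$ be small. Take a neighborhood of the nodal curve
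$A\cup R$, spread over $X_{s+\eta e}$. At each $q_i$, reglue its part $\{|y|<3\}$
to its part $\{|y|>1\}$ by $x\mapsto x+v_i(y)$. The normal bundle of $A\cup R$,
twisted by minus the marked points, has $h^0=0$ and $h^1=1$. The parameter $\eta$
maps isomorphically onto this obstruction space. So for each small $(v,s,z)$
there is exactly one small $\eta$ for which $A\cup R$ deforms to the reglued
surface through the points $z$, and the deformation is unique. Over $1<|y|<3$ in
the $i$-th chart it is the graph of $G_i+v_i$, with $G_i$ holomorphic on $|y|<3$.
This defines holomorphic maps $G_i(v,s,z)\in\cH_+$, equal to $u_i^0$ at the base
point.

Now take open tails in $X_s$ whose boundary data satisfy
\begin{equation}\label{match}
u_i=G_i(v,s,z),\qquad i=1,\dots,r .
\end{equation}
By Stokes' theorem, $\oint x\,dy$ over the $i$-th boundary circle equals
$-\varpi_{k_iH}(s)$, and the sum of these integrals is $\varpi_\alpha(s+\eta e)$.
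If $s$ lies in the Hodge locus of the total class $\alpha+\sum k_iH$, it follows
that $\eta=0$. The pieces then glue to a stable map to $X_s$. Conversely, every
stable map to $X_s$ near $\cP^+$ arises in this way, and the same reasoning
applies to first-order deformations. So for $(s,z)$ as in Lemma~\ref{positive},
the system (\ref{match}) has exactly $w(\cP)$ solutions, all infinitesimally
rigid.

The same construction for the core $E$ with the $i$-th tail alone gives a map
$G_i'(v_i,s_i,z)$, equal to $u_i^1$ at the base point. For very general $s_i$ in
the Hodge locus of $(k_i+1)H+R$ and general $z$, the equation $u_i=G_i'$ has
exactly $w(B_i;k_i,J_i)$ solutions, all infinitesimally rigid.

We interpolate between the two problems. Let $\zeta=(s,s_1,\dots,s_r,z)$, with
base point $\zeta=0$, and let $\lambda$ range over a complex neighborhood of
$[0,1]$. Let $Z$ be the space of $(\lambda,\zeta,f_1,\dots,f_r)$, where $f_i$ is
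an open tail in $X_{s_i}$ and
\[
u_i=(1-\lambda)\,G_i(v,s,z)+\lambda\,G_i'(v_i,s_i,z).
\]
In the Kuranishi models the $v_i$ are holomorphic on $|y|>\frac12$. So the
derivative of the right side with respect to $u$ is compact. By Lyapunov-Schmidt
reduction, $Z$ is a finite-dimensional complex space, given locally over
$(\lambda,\zeta)$ by as many equations as fiber variables (up to finite
automorphism groups). In particular, its projection to the $(\lambda,\zeta)$-space
is \'etale at each of the rigid solutions above.

Over $\zeta=0$ the split solutions have $u_i=(1-\lambda)u_i^0+\lambda u_i^1$.
They form a set which is proper over the $\lambda$-domain, because spaces of
tails are compact. By Lemma~\ref{nosmoothing} and the curve selection lemma, this
set is open in $Z|_{\zeta=0}$. It therefore has a neighborhood $Z'$ which is
proper over a connected neighborhood of $[0,1]\times\{0\}$.

We have found two fibers along which $Z'$ is \'etale. One lies over $\lambda=0$,
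with all $s_i=s$, and has $w(\cP)$ points. The other lies over $\lambda=1$ and
has $\prod_iw(B_i;k_i,J_i)$ points. By Remmert's theorem, the points over which
$Z'$ is not \'etale form a proper analytic subset. Its complement is connected,
so the two numbers agree. \eop

The next statement involves only $I_g$ and $GW_g$. As $M$ was arbitrary, it holds
on the very general K3 surface for all $n$. Put
\[
{\cal E}_g(n)=n\sum_{k,j}\binom gj\,GW_{j+1}(k+1)\,GW_{g-j}(n-k),
\]
where the sum is over $1\leq k<n$ and $0\leq j\leq\min(d_k,\,g-g/n)$ with
$(k,j)\neq(1,0)$.

\begin{cor}\label{sandwich}
For $g\geq2$,
\[
0\leq GW_g(n)-\sum_{m=0}^{n-1}\binom{Yh(n-m)}{m}\,I_g(n-m)\leq{\cal E}_g(n).
\]
The first inequality also holds for $g=1$.
\end{cor}

\pf The sum counts the maps in $\cM(n,\{1,\dots,g\})$ that consist of a birational
core of genus $g$ and tails of type $(1,\emptyset)$. Each has weight one, so the
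first inequality follows from Lemma~\ref{positive}.

Put $U(k,J)=\sum_B(H\cdot B)\,w(B;k,J)$. A core of class $mH$ has $mH\cdot B$
points over $B$. So the weights of the tails of type $(k,J)$, summed over all its
points, add up to $mU(k,J)$. Taking the core $E$, we get from
Proposition~\ref{product} and Lemma~\ref{positive} that
\[
U(k,J)\leq GW_{|J|+1}(k+1).
\]

Let $g\geq2$ and consider a map not counted by the sum. It has at most $n$ cores,
so one of them has genus at least $g/n$. This core carries a tail of some type
$(k,J)$ for which $(k,|J|)$ occurs in ${\cal E}_g(n)$. Removing the tail leaves a
map of genus $g-|J|$ and class $(n-k)H$ with a distinguished core. The classes of
all cores of that map add up to at most $(n-k)H$. By Proposition~\ref{product} and
Lemma~\ref{positive}, the total weight for given $(k,J)$ is therefore at most
$(n-k)\,U(k,J)\,GW_{g-|J|}(n-k)$. \eop

\section{Estimates for the Generating Functions}

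Here we estimate $N_g(d)$ uniformly in $g$, by the saddle point method of
Hayman \cite{H}. Constants may depend on $h$. Set $t=e^{-\tau}$ and
\[
D(\tau)=\sum_{m\geq1} m\,\sigma(m)\,t^m,\qquad P(\tau)=\prod_{l\geq1}(1-t^l)^{-24},
\qquad F_g=D^gP .
\]

\begin{lemma}\label{crude}
For $\tau>0$ and $0<\lambda\leq1$,
\begin{equation}\label{scale}
D(\tau/\lambda)\leq\lambda^3D(\tau),\qquad
P(\tau/\lambda)\leq P(\tau)^\lambda\leq e^{4\pi^2\lambda/\tau}.
\end{equation}
For $g\geq1$ and every $\tau>0$,
\begin{equation}\label{covers}
0\leq GW_g(n)-N_g(d_n)\leq n^2\,4^{1-g}P(\tau)^{-3/4}\,F_g(\tau)\,e^{\tau d_n}.
\end{equation}
In particular $GW_g(n)\leq2n^2F_g(\tau)\,e^{\tau d_n}$.
\end{lemma}

\pf We have $D(\tau)=\sum_{b\geq1}b\,D_1(b\tau)$, where
\[
D_1(\tau)=\sum_{a\geq1}a^2t^a=\frac{t(1+t)}{(1-t)^3}.
\]
The function $\tau^3D_1(\tau)$ decreases, because
$\tau(2+\cosh\tau)\geq3\sinh\tau$. Hence $\tau^3D(\tau)$ decreases, and
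$D\leq\frac{\pi^2}6D_1$. Also
$\tau\log P(\tau)=24\sum_b\tau/\big(b(e^{b\tau}-1)\big)$ decreases, from the value
$4\pi^2$. This proves (\ref{scale}).

For $k\geq2$ we have $k^2d_{n/k}=d_n+k^2-1$. So the $k$-th term of (\ref{mcf}) is
at most
\[
k^{4g-3}\,D(k^2\tau)^g\,P(k^2\tau)\,e^{\tau(d_n+k^2-1)} .
\]
For one factor $D$ use $D(k^2\tau)e^{(k^2-1)\tau}\leq D(\tau)$. For the others use
$k^4D(k^2\tau)\leq\frac14D(\tau)$, and use $P(k^2\tau)\leq P(\tau)^{1/4}$. The term
is at most $k\,4^{1-g}D^gP^{1/4}e^{\tau d_n}$, which gives (\ref{covers}). \eop

For $1\leq g\leq d_n-n$ let $\tau$ be the unique solution of
\begin{equation}\label{saddle}
-\partial_\tau\log F_g(\tau)=d_n ,
\end{equation}
and put $\kappa=hn\tau$. Then $\tau(d_n-d_{n-m})=m\kappa\,(1-\frac m{2n})$.

\begin{lemma}\label{ratio}
The following hold uniformly as $n\to\infty$.
\begin{enumerate}
\item[{\rm(a)}] We have $\tau\geq c/n$ and $\kappa\geq6(g-1)/n$. If $\tau\leq1$,
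then $g\leq C\tau n^2$. If $g\leq n\log^2n$, then
$\kappa=6g/n+8\pi^2h/\kappa+o(1)$.
\item[{\rm(b)}] $GW_g(n)\sim N_g(d_n)\geq c\,n^{-2}F_g(\tau)\,e^{\tau d_n}$.
\item[{\rm(c)}] Let $m\leq2n$. If $j=0$, or if $j$ is fixed and $g\geq n$, then
\[
GW_{g-j}(m)\leq C\,D(\tau)^{-j}\,e^{\tau(d_m-d_n)}\,N_g(d_n).
\]
\item[{\rm(d)}] If $g\leq n\log^2n$ and $m$ is fixed, then
$N_g(d_{n-m})\sim e^{-m\kappa}N_g(d_n)$.
\end{enumerate}
\end{lemma}

\pf By (\ref{scale}), $-\partial_\tau\log D\geq3/\tau$. So $\tau\geq3g/d_n$, and
this gives the lower bound for $\kappa$. For $\tau\leq1$ the transformation law
of the weight two Eisenstein series turns (\ref{saddle}) into
\[
d_n=\frac{3g}\tau+\frac{4\pi^2}{\tau^2}+O\Big(g+\frac1\tau\Big).
\]
This gives the rest of (a). For $\tau\geq1$, equation (\ref{saddle}) gives
$d_n-g\asymp ge^{-\tau}$.

Put $\ell=\min(\tau,1)$ and $\Lambda=(g+1/\tau)e^{-\tau}$. Then
$\Lambda\asymp\tau n^2$ for $\tau\leq1$, and $\Lambda\asymp d_n-g$ for $\tau\geq1$.
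In both cases $cn\leq\Lambda\leq Cn^2$. For $|\vartheta|\leq\pi$ we have
\[
\frac{|D_1(\tau-i\vartheta)|}{D_1(\tau)}\leq\frac{(1-t)^3}{|1-te^{i\vartheta}|^3},
\qquad
\log\frac{|P(\tau-i\vartheta)|}{P(\tau)}\leq-24\sum_{l\geq1}t^l(1-\cos l\vartheta).
\]
Since $D-D_1$ has non-negative coefficients and $D_1\geq\frac6{\pi^2}D$, these imply
\[
|F_g(\tau-i\vartheta)|\leq F_g(\tau)\,
\exp\big(-c\Lambda\min(\vartheta^2/\ell^2,1)\big).
\]
Let $V=\partial_\tau^2\log F_g$. Cauchy's estimates show that, for
$|\vartheta|\leq c\ell$,
\[
\log F_g(\tau-i\vartheta)=\log F_g(\tau)+id_n\vartheta-\tfrac12V\vartheta^2
+O\big(\Lambda|\vartheta/\ell|^3\big),
\]
and that $V\leq C\Lambda/\ell^2$. The previous bound gives $V\geq c\Lambda/\ell^2$.
Fourier inversion now yields, uniformly in $d$,
\[
N_g(d)=\frac{F_g(\tau)\,e^{\tau d}}{\sqrt{2\pi V}}
\Big(e^{-(d-d_n)^2/2V}+o(1)\Big).
\]
Under the hypothesis of (c), the same bounds for $F_{g-j}$ at the same $\tau$ give
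$N_{g-j}(d)\leq C\,V^{-1/2}F_{g-j}(\tau)\,e^{\tau d}$ for all $d$.

We have $V\leq Cn^4$ and $4^{-g}P(\tau)^{-3/4}\leq e^{-cn}$. So the error in
(\ref{covers}) is negligible, and (b) and (c) follow. In (d) we have $\tau\to0$, so
$\sqrt V\asymp n/\sqrt\tau$ is much larger than $d_n-d_{n-m}$. \eop

\section{Proof of Theorem~\ref{main}}

It remains to combine Corollary~\ref{sandwich} with these estimates. We write $N$
for $N_g(d_n)$.

\begin{prop}\label{error}
If $g\leq d_n-n$ and $6g/n-\log n$ is bounded below, then ${\cal E}_g(n)=o(N)$ as
$n\to\infty$.
\end{prop}

\pf By Lemma~\ref{ratio}\,a we have $\kappa\geq\log n-C$. Let $K\geq28$ be a
constant, to be chosen below. For large $n$ the terms with $n-k\leq K$ vanish,
because $g-j\geq g/n>d_K$.

Suppose that $k\leq K$. Then $j\leq d_K$, and by Lemma~\ref{ratio}\,c the term
$(k,j)$ is at most
\[
C\,n\,\big(g/D(\tau)\big)^j\,e^{-k\kappa(1-k/2n)}\,N .
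\]
If $\tau\leq1$, then $g/D\leq C\kappa^4/n^2$ and $\kappa\leq hn$. So the term is at
most $Cne^{-2\kappa}N$ for $j=0$, since then $k\geq2$, and at most
$Cn^{-1}\kappa^{4j}e^{-\kappa}N$ for $j\geq1$. If $\tau\geq1$, then
$g/D\leq Cn^2e^\tau$ and $\kappa\geq2n\tau$. In each case the term is $o(N)$.

For the other $k$, put $a=\min(k+1,n-k)>K$, $b=n+1-a$ and $u=a/(n+1)\leq\frac12$.
The two invariants in each term have degrees $a$ and $b$. Bound them by
Lemma~\ref{crude}, at the points $\tau/u$ and $\tau/(1-u^3)$ respectively. By
(\ref{scale}),
\[
D(\tau/u)+D\big(\tau/(1-u^3)\big)\leq D(\tau),\qquad
P(\tau/u)\,P\big(\tau/(1-u^3)\big)\leq P(\tau)\,e^{4\pi^2ha/\kappa}.
\]
So by the binomial theorem, the sum over $j$ is at most
\[
C\,n^5\,D(\tau)\,F_g(\tau)\,e^{4\pi^2ha/\kappa}\,
\exp\Big(\tau\Big(\frac{d_a}u+\frac{d_b}{1-u^3}\Big)\Big).
\]
For $u\leq\frac12$ we have
\[
u+\frac{(1-u)^2}{1-u^3}=1-\frac{u(1-u^2)}{1+u+u^2}\leq1-\frac37u .
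\]
Since $h\geq2$ and $a\geq28$, it follows that
\[
\frac{d_a}u+\frac{d_b}{1-u^3}-d_n\leq h(n+1)\Big(2-\frac3{14}a\Big)\leq-\frac17hna .
\]
Also $D(\tau)\leq Cn^3$, and $4\pi^2h/\kappa\leq\kappa/14$ for large $n$. By
Lemma~\ref{ratio}\,b, the sum over $j$ is at most $Cn^{10}e^{-\kappa a/14}N$. With
$K=200$, the sum of these bounds over $k$ is $o(N)$. \eop

\noindent{\bf Proof of Theorem~\ref{main}\,b. }
We may assume that $n$ is large. If $g>d_n-n$, then $GW_g(n)=N$ by (\ref{mcf}).
Together with Lemma~\ref{ratio}\,b this gives $I_g(n)\leq GW_g(n)\leq CN$ for all
$g$, which settles the case $g>n\log n$.

Let $g\leq n\log n$. Then $\kappa\leq6g/n+C$ by Lemma~\ref{ratio}\,a. Put
$m=\lfloor ne^{-\kappa}\rfloor$. Apply Corollary~\ref{sandwich} to the class
$(n+m)H$ and keep only the $m$-th term. With Lemma~\ref{ratio}\,c we get
\[
(Yhe^\kappa)^m\,I_g(n)\leq\binom{Yhn}m\,I_g(n)\leq GW_g(n+m)
\leq C\,e^{m\kappa(1+m/2n)}N\leq C\,e^{m(\kappa+1)}N .
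\]
Since $Yh>e^2$, this gives $I_g(n)\leq Ce^{-m}N$, as required. \eop

\noindent{\bf Proof of Theorem~\ref{main}\,a. }
Let $n\geq3$. If $g>d_n-n$, then $g>d_k+d_{n-k}$ for all $0<k<n$. So
${\cal E}_g(n)$ and the terms $m\geq1$ in Corollary~\ref{sandwich} vanish, and
$I_g(n)=GW_g(n)=N$. We may therefore assume that $g\leq d_n-n$. It suffices to
treat sequences $(n,g)$ along which $6g/n-\log n$ has a limit
$\gamma\in[-\infty,\infty]$. The case $\gamma=-\infty$ follows from part (b).

In the other cases, Proposition~\ref{error} and Lemma~\ref{ratio}\,b give
\begin{equation}\label{sieve}
\sum_{m\geq0}\binom{Yh(n-m)}m\,\frac{I_g(n-m)}N=1+o(1).
\end{equation}
Suppose that $\gamma=+\infty$. By Corollary~\ref{sandwich} for the class $(n-1)H$,
the terms with $m\geq1$ add up to at most $Yhn\,GW_g(n-1)/N$. By
Lemma~\ref{ratio}\,a,\,c this is at most $Cne^{-\kappa(1-1/2n)}$, which tends to
zero. Hence $I_g(n)\sim N$.

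Finally let $\gamma$ be finite, and put $\mu=Yhe^{-\gamma}$. Then
$\kappa=\log n+\gamma+o(1)$. For each fixed $i\geq 0$ the pairs $(n-i,g)$ have the
same limit $\gamma$. After passing to a subsequence, we may assume that
\[
I_g(n-i)/N_g(d_{n-i})\longrightarrow r_i\in[0,1]\qquad\mbox{for all }i\geq0 .
\]
By Lemma~\ref{ratio}\,d, the $m$-th term of (\ref{sieve}) tends to $r_m\mu^m/m!$.
By Lemma~\ref{ratio}\,c and the inequality $n^{m/n}\leq em$ for $1\leq m\leq n$, it
is bounded by the summable sequence $(C\sqrt m)^m/m!$. So we can pass to the limit
in (\ref{sieve}), and in the same relation for $n-i$. This gives
\[
\sum_{m\geq0}\frac{\mu^m}{m!}\,r_{i+m}=1\qquad\mbox{for all }i\geq0 .
\]
In terms of the shift operator $S$ on bounded sequences, this says
$e^{\mu S}r=(1,1,\dots)$. Applying $e^{-\mu S}$, we get $r_i=e^{-\mu}$ for all $i$.
Thus $I_g(n)/N\to e^{-\mu}$, and the $m$-th term of (\ref{sieve}) tends to the
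Poisson probability $e^{-\mu}\mu^m/m!$. \eop

\end{document}
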